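\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\en}{\mathfrak{e}}
\newcommand{\ep}{\varepsilon}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{A Wiener-type criterion for $p$-harmonic measures and Phragm\'en-Lindel\"of theorems near low-dimensional hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Lambda\subset\R^n$ be an $m$-dimensional hyperplane and $p\in(n-m,\infty)$. To an arbitrary unbounded domain we attach two capacitary integrals, which measure the obstacles off $\Lambda$ and the holes along $\Lambda$. If either integral converges, then the $p$-harmonic measure of the sphere of radius $R$ is comparable to $R^{-(p-n+m)/(p-1)}$ if and only if the other converges. We deduce a Phragm\'en-Lindel\"of theorem and determine when its growth rate is attained. For $p=\infty$ we prove a different criterion, which is necessary and sufficient for subdomains of a half-space and for rotationally symmetric domains.
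\end{abstract}

\section{Introduction}

A positive function which vanishes on the boundary of an unbounded domain and solves the $p$-Laplace equation
\[
\Delta_pu:=\nabla\cdot(|\nabla u|^{p-2}\nabla u)=0,\qquad 1<p<\infty,
\]
or its limit $\Delta_\infty u:=\sum_{i,j}u_{x_i}u_{x_j}u_{x_ix_j}=0$, has to grow at a rate dictated by the domain. The rate is governed by the following functions, for which we refer to Heinonen--Kilpel\"ainen--Martio \cite[Chapter 11]{HKM}.

\begin{definition}\label{def}
Let $O\subset\R^n$ be bounded and open, $S\subseteq\partial O$ and $p\in(1,\infty]$. The $p$-harmonic measure of $S$ in $O$ is the pointwise infimum of the non-negative $p$-superharmonic functions in $O$ whose lower limit is at least $1$ at every point of $S$.
\end{definition}

Fix $n\ge2$ and $m\in[0,n-1]$. Write $x=(x',x'')\in\R^{n-m}\times\R^m$ and $t=|x'|$, and put $\Lambda=\{t=0\}$ and $\Lambda_s=\{t\le s\}$. Throughout, $\Omega$ is an unbounded domain with complement $E$, $B_R=B(0,R)$, and $v_R$ is the $p$-harmonic measure of $\Omega\cap\partial B_R$ in $\Omega\cap B_R$. Let $p\in(n-m,\infty]$ and $\beta=(p-n+m)/(p-1)$, with $\beta=1$ if $p=\infty$. Lundstr\"om \cite[Theorem 4.1]{Lu} proved that the inclusions
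\begin{equation}\label{incl}
\Lambda\subseteq E\subseteq\Lambda_s
\end{equation}
imply, for each $x\in\Omega$,
\begin{equation}\label{est}
C^{-1}\le R^\beta v_R(x)\le C\qquad\text{for all large }R.
\end{equation}

We replace \eqref{incl} by conditions which are also necessary. Let $p<\infty$, let $C_p$ denote condenser $p$-capacity, and put
\[
\theta(x,\rho)=\rho^{p-n}C_p\big(E\cap\overline B(x,\rho),B(x,2\rho)\big),\quad
d\mu=t^{\beta-n+m}dx,\quad G_r(x)=(r+|x|)^{-m-\beta}.
\]
Call a component $H$ of $\R^n\setminus\Lambda$ a \emph{side}; there is only one unless $m=n-1$. With a small constant $\gamma=\gamma(n,p)>0$, fixed in Section \ref{sec:prel}, define
\begin{equation}\label{IJ}
I_H(r)=\int_H\theta(x,t/4)\,G_r\,d\mu,\qquad
J(r)=\int_\Gamma G_r\,d\mu,\qquad \Gamma=\{x:\theta(x,2t)<\gamma\},
\end{equation}
and let $I=\min_HI_H(1)$ and $J=J(1)$. The ball $B(x,t/4)$ misses $\Lambda$, while $B(x,2t)$ meets it. Thus $I$ measures the obstacles which $E$ places off $\Lambda$, and $J$ the holes which $E$ leaves along $\Lambda$. Our main result, Theorem \ref{th:main}, shows that \emph{for every unbounded domain and every $p\in(n-m,\infty)$, any two of the statements}
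\[
I<\infty,\qquad J<\infty,\qquad \eqref{est}\text{ holds}
\]
\emph{imply the third}. In particular, if only $\Lambda\subseteq E$ is assumed, then \eqref{est} is equivalent to $I<\infty$. If only $E\subseteq\Lambda_s$ is assumed, then \eqref{est} is equivalent to $J<\infty$.

Next, Corollary \ref{cor:PL} extends the Phragm\'en-Lindel\"of theorem of \cite{Lu} from $\Lambda\subseteq E$ to $J<\infty$. It replaces the lower limit there by a limit, as in the theorem of Ahlfors--Heins \cite{AH}, and shows that the growth rate $R^\beta$ is attained precisely when $I<\infty$. The case $p=\infty$ obeys a different, quadratic, criterion, given in Theorem \ref{th:inf}. That criterion is necessary and sufficient if $\Lambda\subseteq E$ and either $m=n-1$ or $E$ is rotationally symmetric about $\Lambda$. For other domains and $p=\infty$ we obtain a necessary condition and a sufficient one, but no characterization.

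For $E=\Lambda$ and $p=n$, estimate \eqref{est} is due to Lindqvist \cite{Li}. After \cite{Lu}, Lewis--Nystr\"om \cite{LN} proved boundary Harnack inequalities near low-dimensional Reifenberg flat sets, and Lundstr\"om--Olofsson--Singh \cite{LOS} revisited the case $E=\Lambda$. Recently Hara \cite{Ha} proved the boundary Harnack inequality in all uniform domains. A boundary Harnack inequality compares two solutions in one domain and does not identify their rate; moreover, our domains need be neither uniform nor Reifenberg flat. In codimension one, sufficient conditions of Dini type for linear behaviour at a boundary point are given by Mikayelyan--Shahgholian \cite{MS} and Lian--Xu--Zhang \cite{LXZ}. For linear equations in convex domains, necessity was shown by Apushkinskaya--Nazarov \cite{AN}.

Our models are the exact criteria for harmonic functions, where necessarily $m=n-1$. For $p=2$, the condition $I_H(1)<\infty$ is the criterion for minimal thinness in the Whitney cube form of Aikawa \cite{Ai}. For $p=2$ and $E\subseteq\Lambda$ the problem was solved by Benedicks \cite{Be}, and in terms of capacity by Andrievskii \cite{An} and Carroll--Gardiner \cite{CG}; the condition $J<\infty$ is modelled on the planar criterion in \cite{An}. To our knowledge no such criterion was known for $p\ne2$, even when $m=n-1$.

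The linear theory rests on Green potentials, and \cite{Lu} on explicit barriers. We use instead an almost monotonicity formula (Lemma \ref{le:mono}) for means of a strongly convex function of $u/t^\beta$. As in \cite{LN}, we linearize the equation at $t^\beta$. On functions of $(t,x'')$ the linearized operator is of the type considered by Caffarelli--Silvestre \cite{CS}, and it has an explicit kernel. The nonlinear remainder is as large as the energy, but convexity absorbs it. Testing with functions of a quotient of two solutions is familiar from Picone's identity \cite{AlH} and is also used in \cite{Ha}.

\section{Notation and preliminary lemmas}\label{sec:prel}

Put $k=n-m$, $\alpha=m+\beta$, $h=t^\beta$ and $\A(\xi)=|\xi|^{p-2}\xi$. Except in Theorem \ref{th:inf} we assume $k<p<\infty$. Constants $c\ge1$, and those implicit in $\approx$, depend only on $n$ and $p$ unless more is indicated. The function $h$ is $p$-harmonic off $\Lambda$, and
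\[
|\nabla h|^pdx=\beta^pd\mu,\qquad \A(\nabla h)=\beta^{p-1}t^{1-k}\nabla t,\qquad \beta p+n-p=\alpha.
\]
Also $\mu(B(y,\rho))\approx\rho^\alpha$ for $y\in\Lambda$. Since $\ep^{-p}\int_{B_R\cap\Lambda_\ep}h^p\to0$ as $\ep\to0$, a test function of size $O(h)$ with gradient in $L^p$ can be cut off near $\Lambda$.

Let $d\lambda=G_1d\mu$. Each side has infinite $\lambda$-measure. If $\lambda(N)<\infty$, then $\mu(N\cap B_s)=o(s^\alpha)$ and $|N\cap B_s|=o(s^n)$ as $s\to\infty$. We say that $f$ has the \emph{$\lambda$-limit} $a$ on $H$ if $\lambda(H\cap\{|f-a|>\ep\})<\infty$ for all $\ep>0$. An integral $\int fG_r$ with $f\ge0$, such as those in \eqref{IJ}, decreases to $0$ as $r\to\infty$ if it is finite for one $r$.

We use the ellipsoids $D_s=\{\varrho<s\}$, where $\varrho^2=t^2/(p-1)+|x''|^2$, and write $H_s=H\cap D_s$. Fix a power $K\ge2$ of $2$ with $B_3\subset D_K$. For $f\ge0$ and $R=2^jr$,
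\begin{equation}\label{dyadic}
\int_{D_R}fG_r\approx\sum_{s=r,2r,\dots,R}s^{-\alpha}\int_{D_s}f.
\end{equation}
If $X=\A(\xi+\zeta)-\A(\xi)$, $\xi\ne0$ and $\ep>0$, then
\begin{gather}
X\cdot\zeta\approx(|\xi|+|\zeta|)^{p-2}|\zeta|^2,\qquad |\xi|\,|X-D\A(\xi)\zeta|\le c\,X\cdot\zeta,\label{vec1}\\
|\zeta|^p\le\ep|\xi|^p+c(\ep)X\cdot\zeta,\qquad |X|\le\ep|\xi|^{p-1}+c(\ep)|\zeta|^{p-1}.\label{vec2}
\end{gather}
The second estimate in \eqref{vec1} is Taylor's formula if $|\zeta|\le|\xi|/2$, and otherwise its left side is at most $c|\zeta|^p$. The others are standard.

We use freely the comparison principle, Harnack's inequality and the following facts from \cite[Chapters 2--4, 6, 7]{HKM}. Sobolev functions are taken quasicontinuous, and q.e.\ means quasieverywhere. A weak subsolution $u\ge0$ in $B(x,2\rho)$ satisfies
\begin{equation}\label{sub}
\sup_{B(x,\rho)}u^p+\rho^{p-n}\int_{B(x,\rho)}|\nabla u|^p\le c\rho^{-n}\int_{B(x,2\rho)}u^p.
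\end{equation}
Let $\cS(O)$ be the class of non-negative weak subsolutions in $O$ which vanish q.e.\ on $E\cap O$. If $u\ge0$ belongs to $W^{1,p}_{loc}(O)$, is $p$-harmonic in an open set $O'\subset O$ and vanishes q.e.\ in $O\setminus O'$, then $u$ is a weak subsolution in $O$; test with $\phi\min(u/\ep,1)$. By \eqref{sub} and Mazur's lemma, a locally bounded sequence of such functions has a subsequence which converges, locally uniformly in $O'$, to a function of the same kind.

If $\varphi\ge1$ q.e.\ on $E\cap\overline B(x,\rho)$, a cut-off gives
\begin{equation}\label{capup}
\theta(x,\rho)\le c\rho^{p-n}\int_{B(x,2\rho)}\big(|\nabla\varphi|^p+\rho^{-p}|\varphi|^p\big).
\end{equation}
Hence $\theta(x,\rho)\le c(\rho'/\rho)\,\theta(y,\rho')$ whenever $B(x,\rho)\subseteq B(y,\rho')$. Maz'ya's inequality \cite[Section 14.1]{Ma} states that if $w=0$ q.e.\ on $E$, then
\begin{equation}\label{mazya}
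\theta(x,\rho)\int_{B(x,2\rho)}|w|^p\le c\rho^p\int_{B(x,2\rho)}|\nabla w|^p.
\end{equation}
Finally, if $|H_s\cap\{w\ne0\}|\le\delta|H_s|$ with $\delta\le1/2$, then the Sobolev--Poincar\'e inequality for $|w|^p$ in the ellipsoid or half-ellipsoid gives
\begin{equation}\label{small}
\|w\|_{L^p(H_s)}\le c\,\delta^{1/n}s\,\|\nabla w\|_{L^p(H_s)}.
\end{equation}

\begin{lemma}\label{le:obst}
Let $H$ be a side. For $\varphi:H\to[0,1]$ put $V=|\nabla h|\chi_{\{\varphi>0\}}+h|\nabla\varphi|$.

(i) If $I_H(r)<\ep$, there is a locally Lipschitz $\varphi$, equal to $1$ in a neighbourhood of $E\cap H$, with $\int_HV^pG_r\le c\ep$.

(ii) If $\varphi\in W^{1,p}_{loc}(H)$ and $\varphi=1$ q.e.\ on $E\cap H$, then $I_H(1)\le c\int_HV^pG_1$.
\end{lemma}

\begin{pf}
Cover $H$ by balls $Q_i=B(x_i,t_i/20)$, $t_i=|x_i'|$, whose doubles have bounded overlap. For $x\in Q_i$ we have $Q_i\subset B(x,t/4)$, so $\sum_i\theta(x_i,t_i/20)t_i^\alpha G_r(x_i)\le cI_H(r)$. Hence there are $\phi_i\in C_0^\infty(2Q_i)$ with $\phi_i\ge1$ on $E\cap\overline Q_i$ and $\sum_it_i^{\beta p}G_r(x_i)\int|\nabla\phi_i|^p\le c\ep$. Since $|\{\phi_i>1/4\}|\le ct_i^p\int|\nabla\phi_i|^p$, the function $\varphi=\min(1,\sup_i(4\phi_i-1)_+)$ satisfies (i). For (ii), \eqref{capup} gives $\theta(x,t/4)\le ct^{-\alpha}\int_{B(x,t/2)}V^p$, and we apply Fubini's theorem.
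\end{pf}

\begin{lemma}\label{le:hole}
Suppose that $\gamma$ is small enough, depending on $n$ and $p$. If $H$ is a side and $u$ is positive and $p$-harmonic in $\Omega$, with $u=0$ on $E$, then $J\le c\,\lambda(H\cap\{|u/h-1|>1/2\})$.
\end{lemma}

\begin{pf}
Put $N=H\cap\{|u/h-1|>1/2\}$. We claim that there is $\gamma_0(n,p)>0$ such that $y\in\Lambda$ and $\theta(y,\rho)\le\gamma_0$ imply $\mu(N\cap B(y,\rho))\ge\gamma_0\rho^\alpha$. If not, scaling gives $E_j$ and $u_j$ with $\theta_j(0,1)\to0$ and $|N_j\cap B_1|\to0$. Choose Lipschitz functions $0\le\varphi_j\le1$, equal to $1$ near $E_j\cap\overline B_1$, with $\varphi_j\to0$ in $W^{1,p}$. Let $\eta_j=\chi(1-\varphi_j)$, where $\chi$ is a cut-off in $B_1$ equal to $1$ on $B_{1/2}$. Testing with $\eta_j^pu_j^{1-p}$ gives $\int\eta_j^p|\nabla\log u_j|^p\le c$.

Fix a large $\kappa$. A subsequence of $\eta_j\min(\kappa,\log_+(1/u_j))$ converges a.e.\ in $B_{1/2}$ to a function $z$ with $\int_{B_{1/2}}|\nabla z|^p\le c$, where $c$ is independent of $\kappa$. Moreover, $|z-\min(\kappa,\log(1/h))|\le\log2$ a.e.\ in $H\cap B_{1/2}$. Hence, on almost every segment $\{(t\omega,x''):0<t<1/4\}\subset H$ with $|\omega|=1$ and $|x''|<1/4$,
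\[
\kappa-c\le\int_0^{1/4}|\nabla z|\,dt\le c\Big(\int_0^{1/4}|\nabla z|^pt^{k-1}dt\Big)^{1/p},
\]
because $p>k$. Integration gives $\kappa\le c$, a contradiction which proves the claim.

If $\gamma$ is small, the claim applies to $B((0,x''),t)$ for every $x\in\Gamma$. Vitali's covering lemma yields $\mu(\Gamma\cap B_s)\le c\mu(N\cap B_{2s})$, and we sum over dyadic $s$.
\end{pf}

We now fix $\gamma$ as in Lemma \ref{le:hole}, and so small that $\Gamma=\emptyset$ whenever $\Lambda\subseteq E$. If $p>n$, we also require $\Gamma=\{d(x,E)>2t\}$. This is possible because $\Lambda$, and for $p>n$ a point, has positive capacity.

\begin{lemma}\label{le:trace}
There is $\delta_0(n,p)>0$ such that if $J(s)\le\delta_0$, and $w\in W^{1,p}(B_{3s})$ vanishes q.e.\ on $E$, then for every $\ep>0$
\[
\int_{\Lambda\cap B_s}|w|\,dx''\le\ep\int_{B_{3s}}|\nabla w|^p+c(\ep)\,\mu(\Gamma\cap B_{2s}).
\]
\end{lemma}

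\begin{pf}
There is $\gamma'=\gamma/c$ such that $y\in\Lambda$ and $\theta(y,\rho)<\gamma'$ imply $B(y,\rho/3)\setminus\Lambda_{\rho/10}\subset\Gamma$, and hence $\rho^\alpha\le c\mu(\Gamma\cap B(y,\rho))$. For small $\delta_0$ it follows that $\theta(y,s)\ge\gamma'$ on $\Lambda\cap B_s$. Fix $\tau=2^{-j}s$. For $y\in\Lambda\cap B_s$ let $\rho(y)$ be the largest $\rho$ among $s/2,s/4,\dots,\tau$ with $\theta(y,\rho)<\gamma'$, and let $\rho(y)=\tau$ if there is none. Then $\theta(y,2\rho(y))\ge\gamma'$.

By Besicovitch's theorem, $\Lambda\cap B_s$ is covered by balls $Q_i=B(y_i,4\rho_i)$, $\rho_i=\rho(y_i)$, with bounded overlap. The trace inequality, valid since $p>k$, and \eqref{mazya} give
\[
\int_{\Lambda\cap Q_i}|w|\le c\rho_i^{\alpha(p-1)/p}\|\nabla w\|_{L^p(Q_i)}\le\ep\int_{Q_i}|\nabla w|^p+c(\ep)\rho_i^\alpha.
\]
Since $\sum\rho_i^\alpha\le c\mu(\Gamma\cap B_{2s})+cs^m\tau^\beta$, the lemma follows as $\tau\to0$.
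\end{pf}

For a function $F$ put $\cL=(|\nabla h|+h|\nabla F|)^{p-2}h^2|\nabla F|^2$. For a side $H$ put $t_s=s\sqrt{p-1}$ and $S_s=H\cap\{|x''|<s,\ t_s/2<t<t_s\}\subset H_{2s}$.

\begin{lemma}\label{le:hardy}
Let $H$ be a side, let $F\in W^{1,1}_{loc}(H_{2s})$ satisfy $0\le F\le L$, and let $a_s$ be a median of $F$ on $S_s$. Then
\[
\int_{H_s}|F-a_s|^2d\mu\le c(n,p,L)\int_{H_{2s}}\cL.
\]
\end{lemma}

\begin{pf}
Let $f=(F-a_s)_\pm^2$ and $O=H\cap\{|x''|<s,\ t<t_s\}$, so that $H_s\subset O\subset H_{2s}$. Let $\chi(t)$ be a cut-off equal to $1$ for $t\le t_s/2$ and to $0$ at $t_s$. Integrating $\partial_t(t^\beta\chi f)$ along the segments normal to $\Lambda$ gives the first inequality in
\[
\int_Of\,d\mu\le c\int_Ot|\nabla f|\,d\mu+c\int_{S_s}f\,d\mu\le c\int_Ot|\nabla f|\,d\mu.
\]
The second is Poincar\'e's inequality in $S_s$, on half of which $f$ vanishes. As $f$ is bounded, $t|\nabla f|\le\ep f+c(\ep,L)(1+t|\nabla F|)^{p-2}t^2|\nabla F|^2$. The last term, multiplied by $t^{\beta-k}$, is comparable to $\cL$. Take $\ep$ small.
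\end{pf}

\section{Estimates for $p$-harmonic functions near $m$-dimensional hyperplanes}\label{sec:local}

In this section we prove an energy estimate for the quotient $u/h$ and draw three corollaries from it. Fix levels $0<\ell<L$, on which the constants may depend. Let $R=2^jr$ with $j\ge1$. We treat two cases at once.

\medskip\noindent
\emph{Case 1.} $H=\R^n\setminus\Lambda$ and $u\in\cS(D_{2KR})$. Put
\[
U=u,\qquad b=L,\qquad w=(U-Lh)_+,\qquad W=J(r).
\]
\emph{Case 2.} $H$ is a side, $\varphi:H\to[0,1]$ is locally Lipschitz, and $u\ge0$ is $p$-harmonic in $H_{2KR}\cap\{\varphi<1\}$. With $V$ as in Lemma \ref{le:obst}, put
\[
U=u+2Lh\varphi,\qquad b=\ell,\qquad w=-(\ell h-U)_+,\qquad W=\int_HV^pG_r.
\]

We assume $W<\infty$. In both cases let $F=\min(\max(U/h,\ell),L)$, let $\cL$ be as above, and put
\[
\en=\cL+|\nabla w|^p+|\nabla h|^p\chi_{\{w\ne0\}},\qquad T=R^{-\alpha}\int_{H_{KR}}\en,\qquad N=\{|F-b|<(L-\ell)/2\}.
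\]
Note that $F=b$ where $w\ne0$. Let $\cE$, $P$ and $Z$ be the integrals over $H_R$ of the three terms of $\en$, each multiplied by $G_r$, and let $\Sigma=\cE+P+Z$.

With a large constant $Q$, fixed in the proof of Lemma \ref{le:mono}, let $\psi(\sigma)=e^{Q\sigma}-e^{Q\ell}$ in Case 1 and $\psi(\sigma)=e^{-QL}-e^{-Q\sigma}$ in Case 2. Thus $\psi'>Q|\psi|$ on $[\ell,L]$. Let $\Phi$ be the primitive of $\sigma^{p-2}\psi(\sigma)$ which vanishes at the zero of $\psi$. It is non-negative and strictly monotone on $[\ell,L]$, and $\Phi(F)\ge1/c$ on $N$. Define
\[
\cM(s)=s^{-\alpha-2}\int_{H_s}\Phi(F)\,t^2\,d\mu.
\]
Finally, let $g_r=\varrho^{-\alpha}$ outside $D_r$ and $g_r=r^{-\alpha}\big(1+\frac\alpha2(1-\varrho^2/r^2)\big)$ in $D_r$. The function $g=g_r-g_R$ is $C^1$, vanishes outside $D_R$, and satisfies
\begin{equation}\label{g}
0\le g\le cG_r,\qquad |\nabla g|\le\frac{cG_r}{r+|x|},\qquad G_r\le cg\ \text{ in }D_{R/2}.
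\end{equation}

\begin{lemma}\label{le:top}
We have
\begin{align}
\cM(R)+T&\le c(\sigma+\sigma^p)&&\text{in Case 1, if }u\le\sigma R^\beta,\label{top1}\\
\cM(R)+T&\le cR^{-\alpha}\mu(H_{2KR}\cap\{u<Lh\})+cW&&\text{in Case 2}.\label{top2}
\end{align}
Moreover, for $\phi=gh\psi(F)$, for $\phi=gw$, and for every $\ep>0$,
\begin{equation}\label{test}
\int_H\A(\nabla U)\cdot\nabla\phi\le\ep\Sigma+c(\ep)W.
\end{equation}
\end{lemma}

\begin{pf}
In Case 1, $\en$ and $\Phi(F)$ vanish a.e.\ outside $\{u>\ell h\}$. The part of this set in $D_{KR}$ has $\mu$-measure at most $c\sigma R^\alpha$. Since $\en\le c(|\nabla u|^p+|\nabla h|^p)$, \eqref{top1} follows from \eqref{sub}. As $\phi\ge0$, the left side of \eqref{test} is non-positive.

In Case 2, $\en$, $\Phi(F)$ and $\phi$ vanish a.e.\ outside $O=\{U<Lh\}\subset\{\varphi<1/2\}$. Test the equation with $\chi^p(Lh(1-2\varphi)-u)_+$, where $\chi$ is a cut-off with compact support in $H_{2KR}$ and $|\nabla\chi|\le c/t$. Young's inequality gives
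\[
\int_O\chi^p|\nabla u|^p\le c\int_{O\cap H_{2KR}}(|\nabla h|^p+V^p).
\]
Letting $\chi$ increase to $1$ on $H_{KR}$ we obtain \eqref{top2}. Since $|\phi|\le CG_rh$, it also follows that $\int\A(\nabla u)\cdot\nabla\phi=0$. So only the set $O\cap\{\varphi>0\}$, where $U\ne u$, contributes to \eqref{test}. There $|\nabla h|\le V$ and $|\nabla U-\nabla u|\le cV$. Hence, by \eqref{vec2} and \eqref{g},
\[
|\nabla U|+G_r^{-1}|\nabla\phi|\le c(V+\en^{1/p}),\qquad
|\A(\nabla U)-\A(\nabla u)|\le\ep|\nabla U|^{p-1}+c(\ep)V^{p-1}.
\]
Young's inequality now gives \eqref{test}.
\end{pf}

\begin{lemma}\label{le:mono}
(Almost monotonicity) For every $\ep>0$,
\[
\cM(r)+c^{-1}\cE\le\cM(R)+\ep\Sigma+c(\ep)(P+T+W).
\]
In Case 1 this also holds with $H$ replaced by either side.
\end{lemma}

\begin{pf}
Since $D\A(\nabla h)=|\nabla h|^{p-2}(\mathrm{Id}+(p-2)\nabla t\otimes\nabla t)$, we have
\[
h^2D\A(\nabla h)\nabla g_r=-\alpha\beta^{p-2}\,t^{\beta+2-k}\max(r,\varrho)^{-\alpha-2}\,x.
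\]
As $\nabla\cdot(t^{\beta+2-k}x)=(\alpha+2)t^{\beta+2-k}$, the divergence of this field is $-c_0r^{-\alpha-2}t^{\beta+2-k}\chi_{D_r}$, where $c_0=\alpha(\alpha+2)\beta^{p-2}$. Its flux through $\{t=\ep\}$ tends to $0$ with $\ep$, so
\begin{equation}\label{green}
\int_Hh^2D\A(\nabla h)\nabla\Phi(F)\cdot\nabla g=c_0(\cM(r)-\cM(R)).
\end{equation}
Put $\phi=gh\psi(F)$, $\xi=F\nabla h$, $\zeta=h\nabla F$ and
\[
\mathcal R=\A(\xi+\zeta)-\A(\xi)-D\A(\xi)\zeta,\qquad X=\A(b\nabla h+\nabla w)-\A(b\nabla h).
\]
Almost everywhere in $H_R$,
\begin{equation}\label{identity}
\begin{split}
\A(\nabla U)\cdot\nabla\phi={}&\A(\nabla h)\cdot\nabla(F^{p-1}\phi)+h^2D\A(\nabla h)\nabla\Phi(F)\cdot\nabla g\\
&+g\psi'(F)\big(\A(\xi+\zeta)-\A(\xi)\big)\cdot\zeta+\psi(F)(\mathcal R+X)\cdot\nabla(gh).
\end{split}
\end{equation}
Indeed, where $\ell<F<L$ we have $\nabla U=\xi+\zeta$, $X=0$ and $\nabla\phi=\psi(F)\nabla(gh)+g\psi'(F)\zeta$, and we use $D\A(\xi)\zeta\cdot\nabla h=h\A(\nabla h)\cdot\nabla F^{p-1}$. Where $F=b$ we have $\zeta=0$ and $\nabla U=b\nabla h+\nabla w$. Where $F$ equals the other level, all terms vanish.

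The first term on the right of \eqref{identity} has integral zero, since $F^{p-1}\phi\in W_0^{1,p}(H_R)$. The second is given by \eqref{green}. By \eqref{g}, $|\nabla(gh)|\le cG_r|\nabla h|$. Hence, by \eqref{vec1}, in $H_{R/2}$ the third term and the term containing $\mathcal R$ add up to at least
\[
g\cL\big(c_1^{-1}\psi'(F)-c_1|\psi(F)|\big),
\]
with $c_1$ independent of $Q$. We fix $Q=2c_1^2$, and then this is at least $c^{-1}G_r\cL$. In $H_R\setminus H_{R/2}$ these two terms are at least $-cR^{-\alpha}\cL$. Finally, $\int G_r|X||\nabla h|\le\ep Z+c(\ep)P$ by \eqref{vec2}. The lemma now follows from \eqref{test}. In Case 1 we may also test with the restriction of $\phi$ to one side.
\end{pf}

\begin{theorem}\label{th:energy}
There are $\delta_1,\delta_2\in(0,1/2)$, depending only on $n,p,\ell,L$, with the following properties. If $W\le\delta_1$ and
\begin{equation}\label{star}
|N\cap H_s|\le\delta_1|H_s|\qquad\text{for }s=r,2r,\dots,R,
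\end{equation}
then
\begin{equation}\label{energy}
\cM(r)+\Sigma\le c\,(\cM(R)+T+W).
\end{equation}
If $\cM(R)+T+W\le\delta_2$, then \eqref{star} and \eqref{energy} hold.
\end{theorem}

We postpone the proof to the end of the section and first give the consequences. In the next two corollaries $\delta=\delta(n,p)>0$ is a small constant.

\begin{corollary}\label{cor:up}
If $J(r)\le\delta$, $R\ge r$ and $u\in\cS(B_R)$, then $\sup_{B_r}u\le c(r/R)^\beta\sup_{B_R}u$.
\end{corollary}

\begin{pf}
We may assume that $R/r$ is large and that $0<\sup_{B_R}u<\infty$. Choose $r'=Kr$ and $R'=2^jr'\approx R$ with $D_{2KR'}\subset B_R$. Normalize so that $\sup_{B_R}u=\sigma R^\beta$, with a small $\sigma(n,p)$. By \eqref{top1}, the last part of Theorem \ref{th:energy} applies in Case 1 with $\ell=1$, $L=2$ and radii $r',R'$. It gives $\int_{D_{r'}}|\nabla w|^p\le cr^\alpha$, and then $\int_{D_{r'}}w^p\le cr^{n+\beta p}$ by \eqref{star} and \eqref{small}. Since $u\le2h+w$, \eqref{sub} gives $\sup_{B_r}u\le cr^\beta$.
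\end{pf}

\begin{corollary}\label{cor:low}
If $I_H(r)\le\delta$, there is a $p$-subharmonic function $u_0$ in $\R^n$ which vanishes on $E$ and satisfies
\[
0\le u_0\le h,\qquad \lambda(H\cap\{u_0<h/4\})<\infty,\qquad \int_{H\cap B_r}u_0\ge c^{-1}r^{n+\beta}.
\]
\end{corollary}

\begin{pf}
Take $\varphi$ from Lemma \ref{le:obst}(i), so that $W\le c\delta$. For $R=2^jr$ let $u_R$ be the $p$-harmonic function in $H_{2KR}\cap\{\varphi<1\}$ with Sobolev boundary values $h(1-\varphi)$, extended by zero to $D_{2KR}$. Then $0\le u_R\le h$ and $\int|\nabla u_R|^p\le cR^\alpha$. Testing the equations for $u_R$ and $h$ with $u_R-h+h\varphi$, we find that
\[
\int_{H_{2KR}}\big(\A(\nabla u_R)-\A(\nabla h)\big)\cdot\nabla(u_R-h)\le\int_{H_{2KR}}|\A(\nabla u_R)-\A(\nabla h)|\,V\le c\delta^{1/p}R^\alpha.
\]
By \eqref{vec2} and Poincar\'e's inequality, $R^{-\beta}u_R(R\,\cdot)\to h$ in $L^p(H_{2K})$ as $\delta\to0$, uniformly in $R$. Apply \eqref{top2} and Theorem \ref{th:energy} in Case 2, with $\ell=1/4$ and $L=1/2$. Since $\{u_R<h/4\}\subset\{w\ne0\}\cup\{\varphi>0\}$, we get
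\[
\int_{H_R\cap\{u_R<h/4\}}G_r\,d\mu\le c(Z+W)\le\ep,
\]
where $\ep$ is independent of $R$ and tends to $0$ with $\delta$.

A subsequence of $u_R$ converges to a weak subsolution in $\R^n$. Its upper semicontinuous representative $u_0$ is $p$-subharmonic. It satisfies $0\le u_0\le h$, and vanishes outside $H$ and near $E\cap H$. By Fatou's lemma, $\int_{H\cap\{u_0<h/4\}}G_r\,d\mu\le\ep$. For small $\delta$ this gives $u_0\ge h/4$ on half of $H\cap B_r$, measured by $\mu$.
\end{pf}

\begin{corollary}\label{cor:lim}
Suppose that $u$ is as in Case 1 or Case 2 for all $R$, that $T$ stays bounded as $R\to\infty$, and that $\lambda(N)<\infty$. Then $\int_H\en\,G_1<\infty$, and $F$ has a $\lambda$-limit on each side contained in $H$.
\end{corollary}

\begin{pf}
For large $r$ we have $W\le\delta_1$ and \eqref{star}. Letting $R\to\infty$ in \eqref{energy} gives $\int_H\en\,G_1<\infty$. Now work on one side. By Lemma \ref{le:mono},
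\[
\cM(r)\le\cM(R)+c\int_H\en\,G_r+cW,
\]
and the last two terms tend to $0$ as $r\to\infty$. Hence $\cM(2^j)$ converges. By Lemma \ref{le:hardy} and \eqref{dyadic},
\begin{equation}\label{var}
\sum_{s=1,2,4,\dots}s^{-\alpha}\int_{H_s}|F-a_s|^2d\mu<\infty.
\end{equation}
Therefore $\Phi(a_{2^j})$ converges, and so $a_{2^j}$ tends to a limit $a$. By \eqref{var} and \eqref{dyadic}, $a$ is the $\lambda$-limit of $F$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{th:energy}]
Assume $W\le\delta_1\le\delta_0$ and \eqref{star}. All the integrals below are finite by Lemma \ref{le:top}, and sums run over $s=r,2r,\dots,R$.

\medskip\noindent
{\bf Estimate of $Z$.} Let $s\le R/2$. If $\delta_1$ is small, then \eqref{star} at the radius $2s$ shows that $|a_s-b|\ge(L-\ell)/2$ on each side. Since $F=b$ where $w\ne0$, Lemma \ref{le:hardy} gives $\mu(H_s\cap\{w\ne0\})\le c\int_{H_{2s}}\cL$. By \eqref{dyadic},
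\begin{equation}\label{Z}
Z\le c(\cE+T).
\end{equation}

\noindent
{\bf Estimate of $P$.} Let $X$ be as in the proof of Lemma \ref{le:mono}. By \eqref{test} with $\phi=gw$,
\[
\int_HgX\cdot\nabla w\le\int_H|w||X||\nabla g|-b^{p-1}\int_H\A(\nabla h)\cdot\nabla(gw)+\ep\Sigma+c(\ep)W.
\]
As $|X|\le c\,\en^{(p-1)/p}$ and $\{w\ne0\}\subset N$, \eqref{small} bounds the first term on the right by
\[
c\sum_ss^{-\alpha-1}\|w\|_{L^p(H_s)}\|X\|_{L^{p/(p-1)}(H_s)}\le c\delta_1^{1/n}\Sigma.
\]
The second term vanishes in Case 2, where $|w|\le\ell h$. In Case 1, integration along the normals to $\Lambda$ shows that it is a constant multiple of $\int_\Lambda gw$. Here $w=0$ q.e.\ on $E$, so Lemma \ref{le:trace} gives
\[
\int_\Lambda gw\le c\sum_ss^{-\alpha}\int_{\Lambda\cap B_s}w\le c\ep(P+T)+c(\ep)W.
\]
By \eqref{vec2} and \eqref{g} we also have $P\le\ep'Z+c(\ep')\int_HgX\cdot\nabla w+cT$. Given $\ep'>0$, we choose $\ep$ and $\delta_1$ small in terms of $\ep'$ and obtain
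\begin{equation}\label{P}
P\le2\ep'\Sigma+c(\ep')(T+W).
\end{equation}

\noindent
{\bf Conclusion.} By \eqref{Z} and Lemma \ref{le:mono},
\[
\cM(r)+\Sigma\le c\cM(R)+c\ep\Sigma+c(\ep)(P+T+W).
\]
Fix $\ep$ with $c\ep\le1/4$, and then $\ep'$ in \eqref{P} with $2\ep'c(\ep)\le1/4$. This fixes $\delta_1$ and proves \eqref{energy}.

Since $\Phi(F)\ge1/c$ on $N$, there is by scaling an $\ep_0>0$ such that $\cM(s)\le\ep_0$ implies $|N\cap H_s|\le2^{-n}\delta_1|H_s|$. The inequality in \eqref{star} then holds at both $s$ and $s/2$. Suppose that $\cM(R)+T+W\le\delta_2$, where $\delta_2\le\min(\delta_1,\ep_0/c)$ and $c$ is from \eqref{energy}. If $s>r$ and $\cM\le\ep_0$ at the radii $s,2s,\dots,R$, then \eqref{energy} applies with $s/2$ in place of $r$, because $W$ decreases with $r$. It gives $\cM(s/2)\le\ep_0$. Downward induction proves \eqref{star}, and hence \eqref{energy}.
\end{pf}

\section{Criteria for $p$-harmonic measures and theorems of Phragm\'en-Lindel\"of type}

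We begin with the main result, then turn to $p$-subharmonic functions, and end with the case $p=\infty$.

\begin{theorem}\label{th:main}
Let $m\in[0,n-1]$ and $p\in(n-m,\infty)$. Let $\Omega\subset\R^n$ be any unbounded domain and $x\in\Omega$.
\begin{enumerate}
\item[(i)] If $I<\infty$ and $J<\infty$, then \eqref{est} holds.
\item[(ii)] If $I=\infty$ and $J<\infty$, then $R^\beta v_R(x)\to0$ as $R\to\infty$.
\item[(iii)] If $I<\infty$ and $J=\infty$, then $R^\beta v_R(x)\to\infty$ as $R\to\infty$.
\end{enumerate}
Moreover, there are $\delta>0$ and $c$, depending only on $n$ and $p$, such that for $R\ge r$ and every side $H$,
\begin{align}
J(r)\le\delta\quad&\Longrightarrow\quad\sup_{\Omega\cap B_r}v_R\le c\,(r/R)^\beta,\label{qup}\\
I_H(r)\le\delta\quad&\Longrightarrow\quad r^{-n}\int_{\Omega\cap H\cap B_r}v_R\ge c^{-1}(r/R)^\beta.\label{qlow}
\end{align}
\end{theorem}

\begin{remark}\label{rem}\rm
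(a) If $\Lambda\subseteq E$, then $J=0$. If $E\cap H\subseteq\Lambda_s$, then $I_H(r)\le c(s/r)^\beta$. When both hold, \eqref{qup} and \eqref{qlow} with $r=cs$, and Harnack's inequality, give $v_R\approx(s/R)^\beta$ at the points of $H$ with $|x|=t=2s$, for $R\ge cs$. This is the estimate of \cite[Theorem 4.1]{Lu} for finite $p$, except that we do not track the dependence on $p$.

(b) The assumption that one integral converges cannot be dropped. If $m\ge1$ and $\Omega$ is a component of the complement of another $m$-dimensional hyperplane through $0$, then $I=J=\infty$ and \eqref{est} holds.

(c) For $p>n$ the criterion is purely metric, since $I_H(1)\approx\lambda(H\cap\{d(x,E)\le t/4\})$ and $J=\lambda(\{d(x,E)>2t\})$. For instance, if $\emptyset\ne E\subseteq\Lambda$, then \eqref{est} holds if and only if $\int_\Lambda d(y,E)^\beta(1+|y|)^{-m-\beta}dy<\infty$.

(d) Let $m\ge1$ and $a>0$, and let $\Omega$ be a component of $\{|x'|>|x''|\log^{-a}(2+|x''|)\}$. Then $J=0$, and \eqref{est} holds if and only if $a>1/\beta$.
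\end{remark}

Parts (ii) and (iii) rest on the following description of global solutions. We write $M(R)=\sup_{B_R}u$.

\begin{lemma}\label{le:global}
(i) Let $J<\infty$ and $0\not\equiv u\in\cS(\R^n)$. Then $M(R)/R^\beta$ has a limit in $(0,\infty]$. If the limit is finite, then $u/h$ has a $\lambda$-limit $a_H$ on each side, the limit equals $\max_Ha_H$, and $I<\infty$.

(ii) Let $I_H(1)<\infty$, and let $u$ be positive and $p$-harmonic in $\Omega$, with $u=0$ on $E$. If $\lambda(H\cap\{u<h/4\})<\infty$, then $J<\infty$.
\end{lemma}

\begin{pf}
(i) We may assume $\liminf M(R)/R^\beta<\infty$. By Corollary \ref{cor:up}, $C^{-1}\le M(R)/R^\beta\le C$ for large $R$. Apply \eqref{top1} and the last part of Theorem \ref{th:energy} to a small multiple of $u$, with $r$ large, and let $R\to\infty$. The bound on $Z$ gives a number $b_1$ with $\lambda(\{u>b_1h\})<\infty$. Therefore Corollary \ref{cor:lim} applies in Case 1, with $L=2b_1$ and any $\ell\in(0,b_1)$. On a given side, the $\lambda$-limit of $F$ lies in $[\ell,b_1]$. If it exceeds $\ell$ for some $\ell$, it is the $\lambda$-limit $a_H$ of $u/h$. Otherwise $u/h$ has the $\lambda$-limit $a_H=0$.

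It follows that the locally bounded functions $R^{-\beta}u(R\,\cdot)$ converge in $L^p_{loc}$ to the continuous function which equals $a_Hh$ on each side. Applying \eqref{sub} in small balls to their truncations $(\,\cdot-\text{const})_+$, we obtain $M(R)/R^\beta\to\max_Ha_H$. In particular $a=a_H>0$ for some $H$. On this side take $\ell=a/4$ and $\varphi=\min(1,(2-4u/(ah))_+)$. Then $\varphi=1$ q.e.\ on $E\cap H$, the set $\{\varphi>0\}=\{u<ah/2\}$ has finite $\lambda$-measure, and $V^p\le C(\cL+|\nabla h|^p\chi_{\{\varphi>0\}})$. Since $\int\cL\,G_1<\infty$, Lemma \ref{le:obst}(ii) gives $I_H(1)<\infty$.

(ii) Take $\varphi$ from Lemma \ref{le:obst}(i). Then $u$ is as in Case 2 and $\lambda(\{\varphi>0\})<\infty$. Put
\[
a=\sup\{\sigma:\lambda(H\cap\{u<\sigma h\})<\infty\}\ge1/4.
\]
Suppose that $a=\infty$. Take $\ell=1$, $L=2$ and a large $r$. By \eqref{top2}, for every $\sigma>0$ the last part of Theorem \ref{th:energy} applies to $u/\sigma$ once $R$ is large. Hence $|H_r\cap\{\varphi=0,\ u<\sigma h\}|\le|H_r|/2$ by \eqref{star}. Letting $\sigma\to\infty$ gives $|H_r\cap\{\varphi>0\}|\ge|H_r|/2$, which is false for large $r$. So $a<\infty$.

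Now take $\ell=a/4$ and $L=3a/2$. Then $N\subset\{u<7ah/8\}$ has finite $\lambda$-measure, and $T$ is bounded by \eqref{top2}. By Corollary \ref{cor:lim}, $F$ has a $\lambda$-limit $a'$. Recall that $U=u$ outside a set of finite $\lambda$-measure. The definition of $a$ excludes $a'>a$, and together with $\lambda(H)=\infty$ it excludes $a'<a$. Thus $u/h$ has the $\lambda$-limit $a$, and Lemma \ref{le:hole}, applied to $u/a$, gives $J<\infty$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{th:main}]
Let $\bar v_R$ be the $p$-harmonic function in $\Omega\cap B_R$ with Sobolev boundary values $(2|y|/R-1)_+$, extended by these values to $E\cap B_R$. It is also the Perron solution for these data \cite[Corollary 9.29]{HKM}, so $v_R\le\bar v_R\le1$. Since $\bar v_R\in\cS(B_{R/2})$, Corollary \ref{cor:up} gives \eqref{qup}, even for $\bar v_R$. If $I_H(r)\le\delta$, let $u_0$ be as in Corollary \ref{cor:low}. Comparison with the functions in Definition \ref{def} gives
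\begin{equation}\label{below}
u_0\le R^\beta v_R\quad\text{in }\Omega\cap B_R,
\end{equation}
and \eqref{qlow} follows. A convergent integral in \eqref{IJ} is at most $\delta$ for large $r$. Therefore \eqref{qup}, \eqref{below} and Harnack's inequality prove (i).

Suppose that $J<\infty$ and that $R_j^\beta v_{R_j}(x)\ge\ep>0$ for a sequence $R_j\to\infty$. We have $R_j^\beta\bar v_{R_j}(y)\le C(1+|y|)^\beta$. A subsequence therefore converges to some $u\in\cS(\R^n)$ with the same bound and with $u(x)\ge\ep$. Lemma \ref{le:global}(i) gives $I<\infty$, which proves (ii).

Suppose that $I_H(1)<\infty$ and that $R_j^\beta v_{R_j}(x)$ is bounded for a sequence $R_j\to\infty$. By Harnack's inequality and \eqref{below}, a subsequence of $R_j^\beta v_{R_j}$ converges in $\Omega$ to a positive $p$-harmonic function $u\ge u_0$. Lemma \ref{le:global}(ii) gives $J<\infty$, which proves (iii).
\end{pf}

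\begin{corollary}\label{cor:PL}
Let $p\in(n-m,\infty)$ and $J<\infty$. Let $u$ be $p$-subharmonic in $\Omega$, with upper limit at most $0$ at every point of $\partial\Omega$. Unless $u\le0$, the limit
\[
\lim_{R\to\infty}R^{-\beta}\sup_{\Omega\cap B_R}u
\]
exists and lies in $(0,\infty]$. There is such a function with a finite positive limit if and only if $I<\infty$.
\end{corollary}

\begin{pf}
Extended by zero, $u_+$ is a locally bounded $p$-subharmonic function in $\R^n$. Hence it belongs to $\cS(\R^n)$, and Lemma \ref{le:global}(i) applies. If $I<\infty$, the function $u_0$ of Corollary \ref{cor:low} has a finite limit.
\end{pf}

Finally let $p=\infty$, with the equation understood in the viscosity sense. We use the existence theorem and comparison principle of Jensen \cite{Je}, and comparison with cones \cite{CEG}. Assume $0\in E$, and put $d=d(\cdot,E)$ and $\eta(y)=1-d(y)/|y|\in[0,1]$. The cone $|y|/R$ shows that $Rv_R(x)\le|x|$, so holes play no role.

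\begin{theorem}\label{th:inf}
Let $p=\infty$, $0\in E$ and $x\in\Omega$.
\begin{enumerate}
\item[(i)] If $\int_1^\infty\eta(s\nu)\,ds/s<\infty$ for some unit vector $\nu$, then \eqref{est} holds.
\item[(ii)] If $\int_1^\infty\min_{|y|=s}\eta(y)\,ds/s=\infty$, then $Rv_R(x)\to0$ as $R\to\infty$.
\end{enumerate}
Suppose that $\Lambda\subseteq E$, and that either $m=n-1$ or $E$ is invariant under rotations of $x'$. Then one of these two hypotheses holds, so \eqref{est} is equivalent to the convergence of the integral in (ii).
\end{theorem}

For the domains in Remark \ref{rem}(d), and $\nu\in\Omega$ orthogonal to $\Lambda$, we have $\eta(s\nu)\approx\log^{-2a}s$ for large $s$, with constants depending on $a$. The threshold is thus $a>1/2$ for $p=\infty$, whereas $1/\beta\to1$ as $p\to\infty$.

\medskip
\begin{pf}[Proof of Theorem \ref{th:inf}]
(i) Let $v$ be admissible in the definition of $v_R$. Replace it by $\min(v,1)$ and extend it by $1$ to $\Omega\setminus B_R$. The result is $\infty$-superharmonic in $\Omega$. Comparison with cones gives $v(y)\ge v(z)(1-|y-z|/d(z))$, that is, $|\nabla\log v|\le1/d$, as in \cite{LM}. Since $d$ is Lipschitz, the hypothesis implies $\eta(s\nu)\to0$. Hence, for a fixed large $s_0$,
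\[
v(s_0\nu)\ge\exp\Big(-\int_{s_0}^R\frac{ds}{s(1-\eta(s\nu))}\Big)\ge\frac1{CR}.
\]
It remains to join $s_0\nu$ to $x$ by a fixed curve in $\Omega$.

(ii) Suppose that $R_jv_{R_j}(x)\ge\ep>0$ for a sequence $R_j\to\infty$. Define $\bar v_R\ge v_R$ as in the proof of Theorem \ref{th:main}, now with continuous boundary values. It is $2/R$-Lipschitz. A subsequence of $R_j\bar v_{R_j}$ converges to a Lipschitz function $u\ge0$ which is $\infty$-harmonic in $\Omega$, with $u=0$ on $E$ and $u(x)\ge\ep$. By comparison with cones, $S(s)=\max_{|y|=s}u(y)/s$ is non-decreasing. It is bounded, and positive for large $s$. We claim that
\begin{equation}\label{gain}
u(2y)\le2|y|\,S(100|y|)\,e^{-\eta(y)/10}.
\end{equation}
By scaling let $|y|=1$. Choose $z\in E$ nearest to $y$ and put $\tau=y\cdot z$. Then $|z|\le2$ and $2\tau=|z|^2+2\eta(y)-\eta(y)^2\ge\max(|z|^2,\eta(y))$. Put
\[
\Psi(\xi)=|\xi|+z\cdot\xi/100,\qquad \kappa=3|z|^2/10^4.
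\]
For $\xi\ne0$ we have $\Delta_\infty\Psi\le|z|^2/(10^4|\xi|)\le\kappa|\nabla\Psi|^4/\Psi$, so $\Psi^{1-\kappa}$ is $\infty$-superharmonic there. For $|\xi|=100$ we have $\Psi(\xi-z)\ge100-|z|^2/100$. Comparison in $\Omega\cap B_{100}$ therefore gives
\[
u(2y)\le100\,S(100)\Big(\frac{\Psi(2y-z)}{100-|z|^2/100}\Big)^{1-\kappa}.
\]
Now $|2y-z|^2\le4-2\tau$, so $\Psi(2y-z)\le2(1-0.24\tau)$. Using $|z|^2\le2\tau$, we obtain
\[
u(2y)\le2S(100)\,50^\kappa\Big(\frac{1-0.24\tau}{1-2\tau/10^4}\Big)^{1-\kappa}\le2S(100)\,e^{-\tau/5},
\]
which proves \eqref{gain}. Choosing $2y$ to maximize $u$ on $\partial B_{2s}$, we get
\[
\min_{|y|=s}\eta(y)\le10\log\big(S(100s)/S(2s)\big)
\]
for large $s$. The right side is integrable at infinity against $ds/s$. This proves (ii).

For the last statement let $y\in\Omega$, scaled so that $|y|=1$, and let $\nu=(y'/|y'|,0)$. Since $|y'|\ge d(y)$, we have $|y-\nu|^2\le2\eta(y)$. Choose $z\in E$ nearest to $\nu/2$ and put $\tau=\nu\cdot z$. Then $|z|^2\le\tau$ and $\eta(\nu/2)\le1-|\nu-2z|^2\le4\tau$. Also
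\[
1-2\eta(y)\le|y-z|^2\le1-\tau+2\sqrt{2\eta(y)\tau},
\]
so $\tau\le12\eta(y)$. Under either assumption, $\eta(s\nu)$ is the same for all the vectors $\nu$ which arise in this way. Hence $\eta(s\nu/2)\le48\min_{|y|=s}\eta(y)$ for all $s$, and convergence of the integral in (ii) implies the hypothesis of (i).
\end{pf}

\end{document}
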